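\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\title[On the number of prime-perfect numbers]{On the number of prime-perfect numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the integers $n\le x$ for which $n$ and $\sigma(n)$ have the same prime factors. We improve both the lower and the upper bound of Pollack and Pomerance. We also show that their conjectured upper bound $x^{o(1)}$ is false, assuming a hypothesis on prime and smooth values of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The sum of divisors function $\sigma$ is multiplicative, and its values at the powers of a prime $p$ are the terms of a Lucas sequence. Writing $\Phi_d$ for the $d$th cyclotomic polynomial, we have
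\begin{equation}
\label{eq:cyc}
\sigma(p^e)=\frac{p^{e+1}-1}{p-1}=\prod_{\substack{d\mid e+1\\ d>1}}\Phi_d(p)\quad\text{for all}\quad e\ge 1.
\end{equation}
A positive integer $n$ is called {\it prime-abundant} if every prime factor of $n$ divides $\sigma(n)$, and {\it prime-perfect} if $n$ and $\sigma(n)$ have the same prime factors. Every even perfect number is prime-perfect, and so is $270$, since $\sigma(270)=720$. Let $A(x)$ and $N(x)$ count the prime-abundant and the prime-perfect numbers $n\le x$, respectively. Thus, $N(x)\le A(x)$.

Our subject is the growth of $N(x)$. Pollack and Pomerance \cite{PP} proved that
\begin{equation}
\label{eq:PP}
\exp\left((\log x)^{c/\log\log\log x}\right)\le N(x)\le x^{1/3+o(1)}\quad\text{as}\quad x\to\infty,
\end{equation}
with a constant $c>0$. As far as we know, neither estimate has been improved. They also proposed the following analogue of the theorem of Hornfeck and Wirsing \cite{HW} on perfect numbers.

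\begin{conjecture}
\label{conj:PP}
We have $N(x)=x^{o(1)}$ as $x\to\infty$.
\end{conjecture}

A prime-abundant number can always be completed to a prime-perfect one. The next lemma bounds the cost of doing so. Here and later, $P(m)$ denotes the largest prime factor of $m$, with $P(1):=1$.

\begin{lemma}
\label{lem:complete}
Let $m$ be prime-abundant, and let ${\mathcal L}$ be the set of primes dividing $\sigma(m)$ but not $m$. There is a squarefree number $u$ coprime to $m$ such that $mu$ is prime-perfect,
$$
P(u)\le \max({\mathcal L}\cup\{3\})\quad\text{and}\quad \log u\le \log 6+2\sum_{\ell\in{\mathcal L}}(\log \ell)^2.
$$
\end{lemma}

The exponent of $\log x$ on the left of \eqref{eq:PP} tends to zero. Our first result replaces it by $1/3+o(1)$.

\begin{proposition}
\label{prop:lower}
There is a constant $c>0$ such that for all large $x$ we have
$$
N(x)\ge \exp\left(c\left(\frac{\log x}{\log\log x}\right)^{1/3}\right).
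$$
\end{proposition}

Our second result lowers the exponent on the right of \eqref{eq:PP}.

\begin{proposition}
\label{prop:upper}
We have $N(x)\le A(x)\le x^{2/11+o(1)}$ as $x\to\infty$.
\end{proposition}

These two propositions are unconditional. One might hope to push the exponent $2/11$ down to zero, but there is an algebraic obstruction. Let
$$
{\mathcal T}:=\{t\ge 1: t^2+1\text{ and }t^2+t+1\text{ are both prime}\}=\{1,2,6,14,20,\ldots\}.
$$
For $t\in{\mathcal T}$, put $m_t:=(t^2+t+1)^3(t^2+1)^5$. We will check that
\begin{equation}
\label{eq:identity}
\sigma(m_t)=(t^2+t+1)(t^2+1)F(t),
\end{equation}
where
$$
F(t):=(t^2+2)(t^2+t+2)(t^2+2t+2)(t^2-t+1)(t^4+3t^2+3).
$$
So, $m_t$ is prime-abundant. The Bateman--Horn conjecture \cite{BH} predicts that the number of elements of ${\mathcal T}$ up to $T$ is asymptotic to a positive constant times $T/(\log T)^2$. It therefore implies the hypothesis of the next proposition for every $\alpha<1$.

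\begin{proposition}
\label{prop:BH}
Let $0<\alpha<1$, and assume that $\#({\mathcal T}\cap[1,T])\ge T^{\alpha}$ for all large $T$. Then there is a constant $c=c(\alpha)>0$ such that for all large $x$ we have
$$
A(x)\ge c\,x^{\alpha/16}\quad\text{and}\quad N(x)\ge x^{c/\log\log x}.
$$
\end{proposition}

To get a power of $x$ for $N(x)$ as well, we ask that $F(t)$ be reasonably often free of large prime factors.

\begin{proposition}
\label{prop:false}
Let $0<\beta<\alpha<1$, and assume that
\begin{equation}
\label{eq:hyp}
\#\{t\in{\mathcal T}\cap[1,T]: P(F(t))\le T^{\beta}\}\ge T^{\alpha}\quad\text{for all large}\quad T.
\end{equation}
Then $N(x)\ge x^{(\alpha-\beta)/16+o(1)}$ as $x\to\infty$. In particular, Conjecture \ref{conj:PP} is false.
\end{proposition}

A single pair $(\alpha,\beta)$ is enough to refute the conjecture. The usual heuristics predict \eqref{eq:hyp} for every pair (see Section \ref{sec:comments}), and this would give
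$$
x^{1/16+o(1)}\le N(x)\le x^{2/11+o(1)}.
$$
We have no proof of \eqref{eq:hyp} for any pair, since it implies that $t^2+1$ is prime infinitely often. Thus, we do not decide Conjecture \ref{conj:PP} unconditionally.

The idea of completing a number by adjoining the missing primes to the first power appears in \cite{PP}. The reconstruction of $n$ from a few of its prime factors, in Lemma \ref{lem:wirsing} below, is a variant of the method of Wirsing \cite{Wir}. The passage from a pair of quadratic divisibility relations to a conic is classical; see Mills \cite{Mil}. What we add is the study of the cycles formed by the prime factors of $n$.

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:complete}}

For a prime $\ell$, let ${\mathcal C}(\ell)$ be the smallest set of primes which contains $2,3,\ell$ and which contains, with each of its members $r$, all the prime factors of $r+1$. Then ${\mathcal C}(2)={\mathcal C}(3)=\{2,3\}$, while
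$$
{\mathcal C}(\ell)=\{\ell\}\cup\bigcup_{r\mid (\ell+1)/2}{\mathcal C}(r)\quad\text{for}\quad \ell\ge 5,
$$
where $r$ runs over primes. By induction, the members of ${\mathcal C}(\ell)$ are at most $\max\{3,\ell\}$. Let $g(\ell)$ be the sum of the logarithms of the members of ${\mathcal C}(\ell)$ other than $2$ and $3$. We claim that $g(\ell)\le 2(\log\ell)^2$. This is clear for $\ell=2,3$. For $\ell\ge 5$, we have $(\ell+1)/2\le 3\ell/5$ and $\log(5/3)>1/2$, so by induction
$$
g(\ell)\le \log\ell+2\sum_{r\mid(\ell+1)/2}(\log r)^2\le \log\ell+2\left(\log\ell-\frac12\right)^2\le 2(\log\ell)^2.
$$

Let ${\mathcal C}$ be the union of the sets ${\mathcal C}(\ell)$ for $\ell\in{\mathcal L}$. Consider the squarefree numbers $u$, coprime to $m$ and composed of primes from ${\mathcal C}$, for which $mu$ is prime-abundant. One of them is $u=1$, and all of them satisfy the two stated inequalities. Take the largest one. Suppose that a prime $r$ divides
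$$
\sigma(mu)=\sigma(m)\prod_{\ell\mid u}(\ell+1)
$$
but does not divide $mu$. Then $r\in{\mathcal C}$. Since $\sigma(mu)\mid\sigma(mur)$, the number $mur$ is prime-abundant, contrary to the choice of $u$. Hence, $mu$ is prime-perfect.
\qed

\medskip

{\bf Remark.} We only apply the lemma to powerful numbers $m$, meaning that every prime factor of $m$ has exponent at least $2$. Then $m$ is the largest powerful divisor of $mu$. So, distinct powerful prime-abundant numbers have distinct completions.

\subsection{Proof of Proposition \ref{prop:lower}}

Let $y$ be large, let ${\mathcal P}$ be the set of primes in $[5,y]$, and put $k:=\#{\mathcal P}$. Let $\psi$ be a permutation of ${\mathcal P}$ without fixed points. For $p\in{\mathcal P}$, put
$$
d_p:=\begin{cases}\psi(p)&\text{if}\quad p\equiv 1\pmod{\psi(p)};\\ \psi(p)-1&\text{otherwise.}\end{cases}
$$
Then $\psi(p)$ divides $\sigma(p^{d_p-1})$. In the first case, this is because $\sigma(p^{d_p-1})\equiv d_p\pmod{\psi(p)}$. In the second case, it follows from \eqref{eq:cyc} and Fermat's little theorem, since $p\ne\psi(p)$. As $\psi$ is onto and $d_p\ge 4$, the number
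$$
m:=\prod_{p\in{\mathcal P}}p^{d_p-1}
$$
is prime-abundant and powerful. It determines $\psi$, because $\psi(p)$ is the odd one of the two numbers $d_p$ and $d_p+1$. There are at least $(k-1)!$ choices for $\psi$, so Lemma \ref{lem:complete} gives at least $(k-1)!$ distinct prime-perfect numbers $mu$.

It remains to bound their size. For each $p\in{\mathcal P}$, we have $\sigma(p^{d_p-1})<p^{d_p}\le y^y$. Hence, the sum of $(\log\ell)^2$ over the prime factors $\ell$ of $\sigma(p^{d_p-1})$ is at most $(y\log y)^2$. Since $k\ll y/\log y$, we get
$$
\log(mu)\le ky\log y+\log 6+2k(y\log y)^2\ll y^3\log y.
$$
Thus, $mu\le x$ when $y:=c_1(\log x/\log\log x)^{1/3}$ with a small enough constant $c_1>0$. By the prime number theorem, $(k-1)!=\exp((1+o(1))y)$, and the proposition follows.
\qed

\subsection{Proof of Proposition \ref{prop:upper}}

By a {\it cycle} we mean a cyclically ordered list of distinct primes $p_1,\ldots,p_k$, together with integer {\it labels} $d_1,\ldots,d_k\ge 2$, such that
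$$
p_{i+1}\mid\Phi_{d_i}(p_i)\quad\text{for}\quad i=1,\ldots,k,\quad\text{where}\quad p_{k+1}:=p_1.
$$
Since $\Phi_d(p)\equiv 1\pmod p$ for $d\ge 2$, we have $k\ge 2$. The {\it weight} and the {\it norm} of the cycle are
$$
\sum_{i=1}^k(d_i-1)\quad\text{and}\quad\prod_{i=1}^k p_i^{d_i-1},
$$
respectively. A cycle is {\it short} if its weight is at most $5$, and {\it long} otherwise.

To a positive integer $n$ we attach a directed graph $G(n)$. Its vertices are the prime factors of $n$, and there is an edge from $p$ to $q$ if $q\mid\sigma(p^e)$, where $p^e\|n$. By \eqref{eq:cyc}, each such edge can be given a label $d$ with $2\le d\le e+1$ and $q\mid\Phi_d(p)$. We fix one label for each edge. Every directed cycle of $G(n)$ then becomes a cycle in the above sense, and its norm divides $n$.

We first show that $n$ is almost determined by any set of vertices from which all the others can be reached.

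\begin{lemma}
\label{lem:wirsing}
Let ${\mathcal R}$ be a finite set of primes. The number of $n\le x$ such that ${\mathcal R}$ consists of vertices of $G(n)$, and every vertex of $G(n)$ can be reached from ${\mathcal R}$ by a directed path, is at most $x^{o(1)}$ as $x\to\infty$, uniformly in ${\mathcal R}$.
\end{lemma}

\begin{proof}
Let $D$ be the largest number of divisors of a positive integer up to $x^2$, so that $D=x^{o(1)}$. We encode $n$ by a string of exponents and a string of bits.

We keep a list of primes, which at the start is ${\mathcal R}$. At each step, we take the smallest prime $p$ of the list which has not yet been treated, and record its exponent $e$ in $n$. We then go in increasing order through the prime factors of $\sigma(p^e)$ which have not been met before. For each of them, we record one bit saying whether it divides $n$, and if it does, we add it to the list. We stop when all the primes of the list have been treated. By the hypothesis, these are all the prime factors of $n$. The procedure can be replayed from ${\mathcal R}$ and the two strings, so these data determine $n$.

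The bits correspond to distinct prime factors of $\sigma(n)\le x^2$. So, if there are $j$ bits, then $2^j\le D$. This leaves fewer than $2D$ strings of bits. The exponents $e_1,\ldots,e_k\ge 1$ satisfy $(e_1+1)\cdots(e_k+1)\le D$. Hence, the number of strings of exponents is at most
$$
\sum_{k\ge 0}\ \sum_{e_1,\ldots,e_k\ge 1}\frac{D^2}{(e_1+1)^2\cdots(e_k+1)^2}=D^2\sum_{k\ge 0}(\zeta(2)-1)^k<3D^2.
$$
Thus, there are fewer than $6D^3$ possibilities for $n$.
\end{proof}

To count the short cycles, we need a bound for integer points on conics. We use the following standard fact (see Lemma 3.5 in \cite{VW}). If $a,b,c$ are nonzero integers and $\varepsilon>0$, then the equation $aX^2+bY^2=c$ has $O_{\varepsilon}((|abc|H)^{\varepsilon})$ integer solutions with $1\le X,Y\le H$.

\begin{lemma}
\label{lem:conic}
Let $c_1,\ldots,c_5$ be integers of absolute value at most $H$ such that $c_1^2\ne 4c_2$ and $c_3^2<4c_5$. For every $\varepsilon>0$, the equation
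$$
X^2+c_1XY+c_2Y^2+c_3X+c_4Y+c_5=0
$$
has $O_{\varepsilon}(H^{\varepsilon})$ integer solutions with $|X|,|Y|\le H$.
\end{lemma}

\begin{proof}
Put $\Delta:=c_1^2-4c_2\ne 0$, $U:=c_1c_3-2c_4$ and $V:=c_3^2-4c_5<0$. Completing squares, the equation becomes
$$
(\Delta Y+U)^2-\Delta(2X+c_1Y+c_3)^2=U^2-\Delta V.
$$
The two expressions in parentheses are $O(H^3)$, and they determine $(X,Y)$. If $U^2-\Delta V\ne 0$, we apply the fact just quoted; signs and zero values only affect the implied constant. If $U^2=\Delta V$, then $\Delta<0$, so both expressions vanish and there is at most one solution.
\end{proof}

\begin{lemma}
\label{lem:short}
For every $\varepsilon>0$, the number of short cycles of norm at most $M$ is $O_{\varepsilon}(M^{2/11+\varepsilon})$.
\end{lemma}

\begin{proof}
Let $M$ be large. A short cycle has at most five primes, and its labels are at most $5$. So, we may fix the sequence of labels. Each prime $p$ of the cycle is at most $M$, and its successor is one of the $O(\log M)$ prime factors of $\Phi_d(p)$. It follows that
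\begin{equation}
\label{eq:trivial}
\text{only $O(z(\log M)^4)$ of our cycles contain a prime $p\le z$.}
\end{equation}
In particular, we may assume that all the primes of the cycle exceed any given absolute constant. The following five cases exhaust the possible labels.

\medskip

{\it Case 1. All the labels are $2$.} The largest prime of the cycle divides $p+1$ for a smaller prime $p$, so it equals $3$. Such cycles have been discarded.

\medskip

{\it Case 2. One label is $3$ or $4$, and the others are $2$.} Let $f(X):=X^2+\eta X+1$, with $\eta\in\{0,1\}$, be the corresponding cyclotomic polynomial. We can name the primes $p=r_0,r_1,\ldots,r_j=q$, where $1\le j\le 3$, in such a way that
$$
q\mid f(p)\quad\text{and}\quad r_i=a_ir_{i-1}-1\quad\text{for}\quad i=1,\ldots,j,
$$
with positive integers $a_i$. Then $q=Kp-L$, where $K:=a_1\cdots a_j$, and $L$ equals $1$, $1+a_2$ or $1+a_3+a_2a_3$ according to whether $j$ is $1$, $2$ or $3$. Thus, $1\le L\le 3K$, and so $q\ge Kp/2$. Since $Kp\equiv L\pmod q$ and $q\mid K^2f(p)$, the prime $q$ divides the positive integer $L^2+\eta KL+K^2\le 13K^2$. Hence, $K\ge p/26$, and therefore
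$$
q\ge p^2/52.
$$
If $j=3$, the norm is at least $p^2r_1r_2q\gg p^6$. So, $p\ll M^{1/6}$, and \eqref{eq:trivial} suffices.

Assume that $j\le 2$. The positive integer $h:=f(p)/q$ is at most $104$. Reducing $hq=f(p)$ modulo $p$, we get $p\mid hL+1$. If $j=1$, this gives $p\le 105$. If $j=2$, it gives $a_2\gg p$. Since $a_2r_1=q+1\ll p^2$, we get $r_1\ll p$, so $a_1\ll 1$. Now $r_1$ divides $h(q+1)=f(p)+h$, and $a_1p\equiv 1\pmod{r_1}$. Multiplying by $a_1^2$, we find that
$$
r_1\mid 1+\eta a_1+(h+1)a_1^2.
$$
The number on the right is positive and bounded, so $r_1\ll 1$. Thus, the cycles with $j\le 2$ have been discarded as well.

\medskip

{\it Case 3. The labels are $5,2$.} Here $q\mid\Phi_5(p)$ and $q=ap-1$ for some positive integer $a$. The norm is $p^4q\ge ap^5/2$, so $\min\{a,p\}\le(2M)^{1/6}$. If the minimum is $p$, we use \eqref{eq:trivial}. Otherwise, note that $ap\equiv 1\pmod q$ gives
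$$
\Phi_5(a)\equiv a^4\Phi_5(p)\equiv 0\pmod q.
$$
So, each $a$ leaves $O(\log M)$ choices for $q$, and then $p=(q+1)/a$ is determined. This gives $O(M^{1/6}\log M)$ cycles.

\medskip

In the last two cases, we put $\mu:=\min\{p,q\}$ and $\lambda:=\max\{p/q,q/p\}$.

\medskip

{\it Case 4. The labels are $3,3$ or $3,4$.} Here $q\mid p^2+p+1$ and $p\mid q^2+\eta q+1$ with $\eta\in\{0,1\}$. Hence,
\begin{equation}
\label{eq:conic1}
p^2+q^2+p+\eta q+1=spq
\end{equation}
for some integer $s$ with $3\le s\le 5\lambda$. The norm is at least $p^2q^2=\mu^4\lambda^2$. By \eqref{eq:trivial}, we may assume that $\mu>M^{1/6}$, so $\lambda\le M^{1/6}$. For each of the $O(M^{1/6})$ values of $s$, Lemma \ref{lem:conic} with $(X,Y)=(p,q)$ shows that \eqref{eq:conic1} has $O_{\varepsilon}(M^{\varepsilon})$ solutions with $p,q\le M$.

\medskip

{\it Case 5. The labels are $3,3,2$.} Here
$$
q\mid p^2+p+1,\qquad r\mid q^2+q+1,\qquad r=ap-1
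$$
for some positive integer $a$. Put $b:=a^2+a+1$. Then $q$ divides
$$
a^2(p^2+p+1)=(r+1)^2+a(r+1)+a^2=r^2+(a+2)r+b.
$$
Thus, both of the distinct primes $q$ and $r$ divide $r^2+(a+2)r+b(q^2+q+1)$, and so
\begin{equation}
\label{eq:conic2}
r^2+(a+2)r+b(q^2+q+1)=sqr
\end{equation}
for some positive integer $s$. Since $ap/2\le r\le ap$ and $b\le 3a^2$, we have
$$
s\le\frac{ap}{q}+\frac{a+2}{q}+\frac{12aq}{p}\le 15a\lambda.
$$
The norm is $p^2q^2r\ge ap^3q^2/2\ge a\mu^5\lambda^2/2$. By \eqref{eq:trivial}, we may assume that $\mu>M^{2/11}$, and then $a\lambda^2\le 2M^{1/11}$. Hence, both $a$ and $s$ are $O(M^{1/11})$, which leaves $O(M^{2/11})$ pairs $(a,s)$.

For a fixed pair, we apply Lemma \ref{lem:conic} to \eqref{eq:conic2} with $(X,Y)=(r,q)$. Its hypotheses hold: we have $s^2\ne 4b$ because $a^2<b<(a+1)^2$, and $(a+2)^2-4b=-3a^2<0$. So, there are $O_{\varepsilon}(M^{\varepsilon})$ choices for $(r,q)$, each of which determines $p$. This finishes the proof of the lemma.
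\end{proof}

\noindent
{\it Proof of Proposition \textup{\ref{prop:upper}}.} Let $n\le x$ be prime-abundant. Then every vertex of $G(n)$ has an incoming edge. Choose a maximal family of directed cycles of $G(n)$, no two of which have a common vertex. Let $v$ be the product of the norms of the short cycles in this family, and let $z$ be the product of the smallest primes of the long ones. The norms are pairwise coprime divisors of $n$, and the norm of a long cycle is at least the sixth power of its smallest prime. Hence,
$$
vz^6\le x.
$$

Let ${\mathcal R}$ be the set of prime factors of $vz$. It contains a vertex of each cycle in the family. Starting from any vertex $q$ and following edges backwards, we eventually repeat a vertex. So, $q$ can be reached from some directed cycle of $G(n)$. By maximality, this cycle meets a member of the family. Thus, $q$ can be reached from ${\mathcal R}$. By Lemma \ref{lem:wirsing}, each pair $(v,z)$ arises from at most $x^{o(1)}$ numbers $n$.

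Fix $\theta>2/11$, and let $\nu$ run over the distinct norms of short cycles. By Lemma \ref{lem:short}, the series $\sum_{\nu}\nu^{-\theta}$ converges. Each $v$ is a product of distinct numbers $\nu$, and $6\theta>1$. So, the number of pairs $(v,z)$ is at most
$$
\sum_{v,z}\left(\frac{x}{vz^6}\right)^{\theta}\le x^{\theta}\zeta(6\theta)\prod_{\nu}\left(1+\nu^{-\theta}\right)\ll_{\theta}x^{\theta}.
$$
Hence, $A(x)\le x^{\theta+o(1)}$ for every $\theta>2/11$, as required.
\qed

\subsection{Proof of Proposition \ref{prop:BH}}

Let $t\in{\mathcal T}$, and put $p:=t^2+t+1$ and $q:=t^2+1$. Then
$$
p^2+1=q(t^2+2t+2)\quad\text{and}\quad q^2-q+1=p(t^2-t+1).
$$
That is, $p$ and $q$ form a cycle with labels $4,6$. We get
\begin{eqnarray*}
\sigma(p^3)&=&(p+1)(p^2+1)=q(t^2+t+2)(t^2+2t+2);\\
\sigma(q^5)&=&(q+1)(q^2+q+1)(q^2-q+1)=p(t^2+2)(t^4+3t^2+3)(t^2-t+1),
\end{eqnarray*}
which proves \eqref{eq:identity}. Since $t^2<q<p<(t+1)^2$, the numbers $m_t$ are pairwise coprime, and $m_t<(t+1)^{16}$. Thus, $A(x)\ge(x^{1/16}-1)^{\alpha}$ for large $x$, which gives the first assertion.

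For the second one, put $T:=(\log x)^{2/\alpha}$. Then ${\mathcal T}\cap[1,T]$ has at least $(\log x)^2$ elements. Choose $k\ge 1$ of them, and let $m$ be the product of the corresponding numbers $m_t$. This $m$ is powerful and prime-abundant, and different choices give different values of $m$. We have $\sigma(m_t)\le m_t^2<(T+1)^{32}$, so the completion $mu$ from Lemma \ref{lem:complete} satisfies
$$
\log(mu)\le 16k\log(T+1)+\log 6+2k(32\log(T+1))^2\le Ck(\log\log x)^2,
$$
where $C\ge 1$ depends only on $\alpha$. Take $k:=\lfloor\log x/(C(\log\log x)^2)\rfloor$. Then $mu\le x$. Using the inequality $\binom{J}{k}\ge(J/k)^k$, we conclude that
$$
N(x)\ge\left(\frac{(\log x)^2}{k}\right)^k\ge(\log x)^k\ge\exp\left(\frac{\log x}{2C\log\log x}\right)
$$
for large $x$.
\qed

\subsection{Proof of Proposition \ref{prop:false}}

For large $x$, put
$$
y:=\frac{\log x}{\log\log x},\qquad T:=y^{1/\beta},\qquad k:=\left\lfloor\frac{\log x-y\log 4}{16\log(T+1)}\right\rfloor.
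$$
Then $k=T^{\beta+o(1)}$ and $k\log T=(1/16+o(1))\log x$. Choose $k$ elements $t$ of the set appearing in \eqref{eq:hyp}, and let $m$ be the product of the corresponding numbers $m_t$. As before, $m$ is powerful and prime-abundant, and $m\le(T+1)^{16k}$.

By \eqref{eq:identity}, a prime which divides $\sigma(m)$ but not $m$ divides one of the numbers $F(t)$, so it is at most $T^{\beta}=y$. Hence, the squarefree number $u$ of Lemma \ref{lem:complete} divides the product of the primes up to $y$. This product is at most $4^y$, so
$$
mu\le(T+1)^{16k}4^y\le x.
$$
Different choices give different prime-perfect numbers $mu$. By \eqref{eq:hyp}, it follows that
$$
N(x)\ge\left(\frac{T^{\alpha}}{k}\right)^k=\exp\left((\alpha-\beta+o(1))k\log T\right)=x^{(\alpha-\beta)/16+o(1)}.
$$
\qed

\subsection{Comments}
\label{sec:comments}

We first give the heuristic behind \eqref{eq:hyp}. For an irreducible polynomial of degree $d$, the proportion of $t\le T$ at which its value has no prime factor above $T^{\beta}$ is expected to tend to $\rho(d/\beta)>0$, where $\rho$ is the Dickman function. Distinct irreducible polynomials are expected to behave independently (see Martin \cite{Mar}). The five factors of $F$ are irreducible, and they differ from each other and from $t^2+1$ and $t^2+t+1$. If these events are also independent of the condition $t\in{\mathcal T}$, then the left-hand side of \eqref{eq:hyp} is asymptotic to
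$$
\rho(2/\beta)^4\rho(4/\beta)\,\#({\mathcal T}\cap[1,T]).
$$
Under the Bateman--Horn conjecture, this has order $T/(\log T)^2$ for each fixed $\beta$, which is much more than \eqref{eq:hyp} requires.

Next, the proof of Proposition \ref{prop:upper} identifies the exact exponent of $A(x)$. Let $C_w(M)$ be the number of cycles of weight at most $w$ and norm at most $M$, and put
$$
\theta_w:=\limsup_{M\to\infty}\frac{\log(1+C_w(M))}{\log M}.
$$
If we call a cycle short when its weight is at most $w$, the same argument gives
$$
A(x)\le x^{\max\{\theta_w,\,1/(w+1)\}+o(1)}.
$$
In the other direction, the norm of a cycle is prime-abundant by \eqref{eq:cyc}, and it determines the cycle up to the order of its primes. So, $A(x)\ge C_w(x)/w!$. Since $\theta_w$ is nondecreasing in $w$, we get
$$
\limsup_{x\to\infty}\frac{\log A(x)}{\log x}=\lim_{w\to\infty}\theta_w.
$$
In particular, Conjecture \ref{conj:PP} can only fail if $\theta_w>0$ for some $w$. Lemma \ref{lem:short} says that $\theta_5\le 2/11$, while the Bateman--Horn conjecture gives $\theta_8\ge 1/16$.

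Finally, Case 5 is the only case of Lemma \ref{lem:short} in which our exponent exceeds $1/6$. To bring the exponent in Proposition \ref{prop:upper} below $1/6$, one would also need a power saving over \eqref{eq:trivial} for cycles of weight $6$, such as the solutions in primes of
$$
q\mid p^2+p+1,\qquad r\mid q^2+q+1,\qquad p\mid r^2+r+1.
$$
We do not know how to obtain one.

\end{document}
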